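\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\proofof}[1]{\noindent\textbf{Proof of #1.}\ }
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}\ }

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{An energy proof of well posedness\\ for a linear coagulation equation.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The subject of this paper is the linear theorem that underlies the
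construction, by Escobedo and Vel\'azquez \cite{EV3}, of classical solutions
of the coagulation equation that lose mass. We give a short proof of that
theorem.

The equation in question is
\[
\partial_t f(t,x)=\frac12\int_0^xK(x-y,y)f(t,x-y)f(t,y)\,dy
-f(t,x)\int_0^\infty K(x,y)f(t,y)\,dy ,
\]
with $K(x,y)=(xy)^{\lambda/2}$ and $1<\lambda<2$. For these kernels mass
reaches $x=\infty$ in finite time (cf.\ \cite{F,Le}), and a constant flux of
mass corresponds to the power law $x^{-(3+\lambda)/2}$. Linearizing around a
bounded function $f_0$ with this tail leads to the problem
\begin{equation}\label{cauchy}
\partial_th=\LL h+\mu,\qquad h(0)=0,
\end{equation}
where, with $a=x^{\lambda/2}f_0$, $u=x^{\lambda/2}h$ and $m=\int_0^\infty a$,
\begin{equation}\label{defL}
\LL h=a*u-m\,u-a\int_0^\infty u\,dy .
\end{equation}
Here and below, functions on $(0,\infty)$ are extended by zero to $\RR$.

It was proved in \cite{EV2} that, for sources of size $x^{-2-\delta}$ at
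infinity, (\ref{cauchy}) has exactly one solution of size
$x^{-(3+\lambda)/2}$. That proof starts from the linearization around the
exact power law, whose fundamental solution is constructed and estimated in
the separate paper \cite{EV1} by the method of Balk and Zakharov \cite{BZ}. The
two operators are then joined by a continuation argument. This requires
pointwise bounds for Duhamel integrals in many regions, a regularity theory
with frozen coefficients that is uniform along the path, and a further
regularization. We know of no other proof. For the related
Kolmogorov--Zakharov spectra of wave turbulence see \cite{CDG,W}; the evolution
problem in \cite{W} is also treated through a fundamental solution.

We shall need neither a fundamental solution nor a continuation argument, and
we use no result from \cite{EV1,EV2}. The proof rests on three observations.

First, $-\LL$ satisfies a G\aa rding inequality in
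$\HH=L^2(x^{3+2\varepsilon}dx)$ for small $\varepsilon>0$. This comes down to
the positivity of a quadratic polynomial. Hence $\LL$ generates an analytic
semigroup, which gives uniqueness and a solution with $\LL h(t)$ bounded in
$\HH$.

Second, the norm of $\HH$ is just strong enough to control the first moment,
and (\ref{defL}) factorizes:
\begin{equation}\label{factor}
\int_0^\infty(1-e^{-i\xi x})\LL h\,dx
=-\int_0^\infty(1-e^{-i\xi x})a\,dx\int_0^\infty(1-e^{-i\xi x})u\,dx .
\end{equation}
As $\xi\to0$ the left hand side is $O(|\xi|)$ and the first factor on the right
is comparable to $|\xi|^{1/2}$. The second factor is therefore
$O(|\xi|^{1/2})$. This is a weak form of $u=O(x^{-3/2})$, which is exactly the
required decay.

Third, one local energy estimate turns this weak bound into pointwise and
Sobolev bounds.

Several ingredients are borrowed. The function spaces, the rescaling, and the
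description of $\LL$ near $x=R$ as a half derivative cut off at rescaled
frequency $R$ are those of \cite{EV2}. The Mellin transform is the standard
tool for homogeneous kinetic operators (cf.\ \cite{BZ}), and our comparison with
a stationary power is in the spirit of the ground state representation of
\cite{FLS}. The transform in (\ref{factor}) is the desingularized Laplace
transform used in \cite{MP}, taken on the imaginary axis. The bound on
$\LL h(t)$ adapts the argument of Da Prato and Grisvard \cite{DG} for maximal
regularity in interpolation spaces.

Section 2 contains the hypotheses and the statements. Section 3 collects two
lemmas on Fourier multipliers, and Section 4 the local energy estimate. The
G\aa rding inequality is proved in Section 5 and the well posedness theorem in
Section 6. Section 7, which that theorem does not need, determines the exact
regularizing effect at infinity.

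\section{Functional framework and main results.}

We write
\[
\alpha=\frac\lambda2\in\Big(\frac12,1\Big),\qquad
\beta=\frac{\lambda-1}2\in\Big(0,\frac12\Big),\qquad\hbox{so that}\quad
\frac{3+\lambda}2=2+\beta .
\]
Fix a smooth $\chi_0$ that vanishes on $[0,1/2]$ and equals $1$ on
$[1,\infty)$. As in \cite{EV2}, we suppose that $f_0=Ax^{-2-\beta}\chi_0+h_0$,
where for some $B,\delta>0$, $\gamma\in(0,1)$ and all $x>0$
\begin{equation}\label{hyp}
x^{2+\beta+\delta}\big(|h_0(x)|+x|h_0'(x)|\big)
+\sup_{R\ge1}R^{2+\beta+\gamma+\delta}[h_0']_{C^\gamma[R/2,2R]}
+[h_0']_{C^\gamma(0,1)}\le B .
\end{equation}
Let $\widehat g(\xi)=\int e^{-i\xi x}g\,dx$. The operator $Dg=mg-a*g$ has
symbol
\[
\phi(\xi)=\int_0^\infty a(y)(1-e^{-i\xi y})\,dy .
\]
We assume that, for some $c_0>0$,
\begin{equation}\label{pos}
A>0,\qquad \re\phi(\xi)\ge c_0\min(|\xi|,1)^{1/2}\quad\hbox{for all }\xi\in\RR .
\end{equation}
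The second inequality is automatic for a particle density $f_0\ge0$ with $A>0$,
and $c_0$ then depends only on $A,B,\delta$. Indeed,
$a(y)\ge\frac A2y^{-3/2}$ for $y\ge L(A,B,\delta)$, and the substitution
$z=|\xi|y$ shows that
\begin{equation}\label{eL}
e_L(\xi):=\int_L^\infty\frac{1-\cos\xi y}{y^{3/2}}\,dy
\asymp\min(|\xi|,1/L)^{1/2},\qquad e_L(\xi)\le e_0(\xi)=\sqrt{2\pi|\xi|}.
\end{equation}

Fix $\sigma\in(1/2,1)$ and $T>0$, and let
$|g|_R=\|g(R\,\cdot)\|_{H^\sigma(1/2,2)}$. The spaces $Y^\sigma_{3/2,p}$ and
$\mathcal E_{T;\sigma}$ of \cite{EV2} are defined by the norms
\begin{align*}
\|g\|_{Y^\sigma_{3/2,p}}&=\sup_{0<R\le1}R^{3/2}\Big(\int_0^T|g(t)|_R^2\,dt\Big)^{1/2}
+\sup_{\substack{R\ge1\\ 0\le t_0\le T}}R^p
\Big(R^\beta\int_{t_0}^{\min(t_0+R^{-\beta},T)}|g(t)|_R^2\,dt\Big)^{1/2},\\
|||g|||&=\sup_{0\le t\le T}\,\sup_{x>0}\,\max(x^{3/2},x^{2+\beta})\,|g(t,x)|
+\|g\|_{Y^\sigma_{3/2,2+\beta}} .
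\end{align*}
Adding over consecutive time intervals gives
\begin{equation}\label{windows}
\Big(\int_0^T|g(t)|_R^2\,dt\Big)^{1/2}\le(1+T)^{1/2}R^{-p}\,\|g\|_{Y^\sigma_{3/2,p}},
\qquad R\ge1 .
\end{equation}
We call $h$ a solution of (\ref{cauchy}) if $h(t)=\int_0^t(\LL h+\mu)\,ds$ in
$L^2_{loc}(0,\infty)$ for $0\le t\le T$.

The first result is the main theorem of \cite{EV2}, with no smallness condition
on $T$.

\begin{theo}\label{main}
Let $\sigma\in(1/2,1)$, $\delta>0$, $T>0$, and let $f_0$ satisfy (\ref{hyp}),
(\ref{pos}). For every $\mu\in Y^\sigma_{3/2,2+\delta}$, problem (\ref{cauchy})
has exactly one solution $h\in\mathcal E_{T;\sigma}$, and
\[
|||h|||\le C\,\|\mu\|_{Y^\sigma_{3/2,2+\delta}} .
\]
The constant $C$ depends only on $\lambda,\sigma,\delta,T,A,B$ and $c_0$.
\end{theo}

\begin{rem}
We have made explicit two conventions of \cite{EV2}, whose statements we always
quote from the 2009 preprint. Condition (\ref{pos}) is not listed there among
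the hypotheses, but the proof takes $A=1$ and relies on the coercivity of
$\phi=-\widetilde W$ (Sections 3 and 4 there). It cannot simply be dropped: for
$f_0=0$, $\delta<\beta$ and $\mu=(1+x)^{-2-\delta}$, the solution $h=t\mu$ is not
in $\mathcal E_{T;\sigma}$. Also, the local norms written there with
$D^\sigma_x$ are understood to include the $L^2$ part, since otherwise nonzero
constants would have norm zero.
\end{rem}

The same proof measures the regularizing effect at infinity. For $R\ge1$ and
$s,\theta\in\RR$ put
\[
\langle k\rangle=(1+k^2)^{1/2},\quad d(k)=\min(\langle k\rangle,R),\quad
n_{s,\theta}=\langle k\rangle^sd^{\,\theta},\quad
\|w\|_{s,\theta}=\|n_{s,\theta}\,\widehat w\|_{L^2(\RR)} .
\]
Fix $\eta\in C_c^\infty(0,\infty)$ with $\eta=1$ on $(3/4,5/4)$, and define
\[
[h]_\vartheta=\sup_{R\ge1}\,\sup_J\,R^{2+\beta}
\Big(\int_J\|\eta\,h(R^{-\beta}\tau,R\,\cdot)\|_{\sigma,\vartheta}^2\,d\tau\Big)^{1/2}.
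\]
Throughout, $J$ denotes a subinterval of $[0,TR^\beta]$ of length at most one.

\begin{theo}\label{second}
(i) The solution in Theorem \ref{main} satisfies
$[h]_\vartheta\le C\|\mu\|_{Y^\sigma_{3/2,2+\delta}}$ with
$\vartheta=\min(1/2,\,1+\delta-\sigma)$. If in addition
$|f_0''(x)|\le Bx^{-4-\beta}$ for $x>0$, this holds with $\vartheta=1/2$.

(ii) If $\sigma>1/2+\delta$, there are $f_0\ge0$ satisfying (\ref{hyp}),
(\ref{pos}) and a time independent $\mu\in C_c^\infty(0,\infty)$ such that
$[h]_\vartheta=\infty$ for every $\vartheta>1+\delta-\sigma$.
\end{theo}

The supplementary regularity theorem of \cite{EV2} is the estimate with
$\vartheta=1/2$. Part (i) recovers it when $\sigma\le1/2+\delta$ or when $f_0''$
is controlled. Part (ii) shows that some such restriction is necessary (see
also Remark \ref{dt}).

In the proofs we normalize $\|\mu\|_{Y^\sigma_{3/2,2+\delta}}\le1$. We also take
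$A=1$, by a change of the time unit that alters the norms by bounded factors.
We fix
\[
\varepsilon=\tfrac12\min(\delta,\beta/2).
\]
The positive constants $c,C$ may depend on the parameters in Theorem \ref{main}
and on the cutoff functions in use, but never on $R$ or $t$.

\section{Fourier multipliers. Some technical results.}

Let $a_0(x)=x^{-3/2}$. By (\ref{hyp}), $f_0$ and $f_0'$ are bounded on $(0,1]$,
and for all $x>0$
\begin{equation}\label{abounds}
|a|+x|a'|\le C\min(x^\alpha,x^{-3/2}),\qquad
|a-a_0|+x|a'-a_0'|\le Cx^{-3/2-j}\quad(0\le j\le\delta).
\end{equation}
This is all that we use from (\ref{hyp}). Since $\alpha>1/2$, it implies
\begin{equation}\label{aholder}
\|a\|_{H^1(\RR)}\le C,\qquad |a(x-y)-a(x)|\le C\min(y,1)^\alpha\quad(y>0).
\end{equation}

\begin{lem}\label{symbol}
For $\xi\neq0$,
\[
|\phi(\xi)|+|\xi\phi'(\xi)|\le C\min(|\xi|,1)^{1/2},\qquad
|\re\phi(\xi)-e_0(\xi)|\le C|\xi|^{1/2+\varepsilon}.
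\]
\end{lem}
\proofof{Lemma \ref{symbol}} By symmetry we may take $\xi>0$. Differentiating
$\phi(\xi)=\xi^{-1}\int_0^\infty a(z/\xi)(1-e^{-iz})\,dz$ gives
$\xi\phi'(\xi)=-\int_0^\infty(a+ya')(1-e^{-i\xi y})\,dy$. Both estimates now
follow from (\ref{abounds}), with $j=\varepsilon$, and from
$|1-e^{-i\xi y}|\le\min(2,\xi y)$. \qed

We use the same letter for a Fourier multiplier and for its symbol.

\begin{lem}\label{comm}
Let $\chi$ be the sum of a constant and a function in $C_c^\infty(\RR)$. Let $b$
be locally Lipschitz away from $0$, with
$|b(k)|+|kb'(k)|\le Cn_{s',\theta'}(k)$. Then, uniformly in $R\ge1$,
\[
\|\chi w\|_{s,\theta}\le C\|w\|_{s,\theta},\qquad
\|[b,\chi]w\|_{s,\theta}\le C\|w\|_{s+s'-1,\,\theta+\theta'} .
\]
\end{lem}
\proofof{Lemma \ref{comm}} We may assume that $\chi\in C_c^\infty(\RR)$. The
ratios $\langle k\rangle/\langle l\rangle$ and $d(k)/d(l)$ are at most
$2\langle k-l\rangle$, whence
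\begin{equation}\label{peetre}
n_{s,\theta}(k)\le C\langle k-l\rangle^{|s|+|\theta|}\,n_{s,\theta}(l).
\end{equation}
Moreover $|b(k)-b(l)|\le C\langle k-l\rangle^Nn_{s'-1,\theta'}(l)$ for some
$N$. If $|l|\ge1$ and $|k-l|\le|l|/2$ this is the mean value theorem. Otherwise
$\langle l\rangle\le C\langle k-l\rangle$, and it follows from (\ref{peetre}).
In Fourier variables the two operators have kernels
$\frac1{2\pi}\widehat\chi(k-l)$ and $\frac1{2\pi}\widehat\chi(k-l)(b(k)-b(l))$.
As $\widehat\chi$ decays rapidly, Young's inequality concludes the proof. \qed

\section{Interior regularity for the operator $\LL$.}

When $u=x^\alpha h$ is integrable, the last term of (\ref{defL}) can be absorbed
in a Dirac mass at the origin. If
\begin{equation}\label{defnu}
\nu=u-\Big(\int u\Big)\delta_0,\qquad\hbox{then}\qquad
D\nu=-\LL h-m\Big(\int u\Big)\delta_0 .
\end{equation}
For $R\ge1$ we use the variables $X=x/R$, $\tau=R^\beta t$, and set
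\[
\nu_R(\tau,X)=R^{3/2}\nu(t,x),\qquad \mu_R(\tau,X)=R^2\mu(t,x),\qquad
a_R(X)=R^{3/2}a(x).
\]
The first formula means that $\widehat\nu_R(k)=R^{1/2}\widehat\nu(k/R)$. The
operator $D_Rg=R^{1/2}mg-a_R*g$ has symbol $\phi_R(k)=R^{1/2}\phi(k/R)$, and
(\ref{cauchy}) becomes
\begin{equation}\label{rescaled}
X^{-\alpha}\partial_\tau\nu_R+D_R\nu_R=\mu_R\qquad\hbox{for }X>0 .
\end{equation}
By Lemma \ref{symbol}, Lemma \ref{comm} applies to $b=\phi_R$ with
$(s',\theta')=(0,1/2)$. It also applies to $b=n_{s',\theta'}$.

\begin{prop}\label{interior}
Let $h\in L^\infty(0,T;L^2_{loc}(0,\infty))$ solve (\ref{cauchy}), with
$u\in L^\infty(0,T;L^1)$ and
\begin{equation}\label{weak}
|\widehat\nu(t,\xi)|\le C\min(|\xi|,1)^{1/2},\qquad 0\le t\le T,\quad\xi\in\RR .
\end{equation}
Let $\vartheta$ be as in Theorem \ref{second}(i). Then, for every
$\chi\in C_c^\infty(0,\infty)$ and all $R\ge1$,
\[
\sup_\tau\|\chi\nu_R(\tau)\|_{L^\infty}
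+\sup_J\int_J\|\chi\nu_R(\tau)\|_{\sigma,\vartheta}^2\,d\tau\le C .
\]
\end{prop}
\proofof{Proposition \ref{interior}} Choose
$\tilde\chi\in C_c^\infty(0,\infty)$ equal to $1$ near $\supp\chi$. Choose a
positive $\varrho\in1+C_c^\infty(\RR)$ equal to $X^\alpha$ on $\supp\chi$. By
(\ref{rescaled}), the functions $w=\chi\nu_R$ and $\tilde w=\tilde\chi\nu_R$
satisfy on the whole line
\begin{equation}\label{local}
\varrho^{-1}\partial_\tau w+D_Rw=F:=\chi\mu_R+[D_R,\chi]\tilde w+P,\qquad
P=\chi\,\big(a_R*(\nu_R-\tilde w)\big).
\end{equation}
The hypothesis on $\mu$, together with (\ref{weak}) and (\ref{peetre}), gives
\begin{equation}\label{start}
\int_J\|\chi\mu_R\|_{\sigma,0}^2\,d\tau\le C,\qquad
|\widehat\nu_R|+|\widehat w|+|\widehat{\tilde w}|\le Cd^{1/2}.
\end{equation}

We first bound $P$. The measure $\nu_R-\tilde w$ is supported in $[0,\infty)$,
at a positive distance from $\supp\chi$. We may therefore replace $a_R$ in $P$
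by $\zeta a_R$, with $\zeta\in C_c^\infty(0,\infty)$ independent of $R$. Then
(\ref{start}) yields
\begin{equation}\label{far}
\|P\|_{\sigma,\vartheta-1/2}\le C\|\zeta a_R\|_{\sigma,\vartheta}\le C .
\end{equation}
To check the last inequality, note that $\zeta a_0$ is a fixed test function,
that $\|\zeta(a_R-a_0)\|_{H^1}\le CR^{-\delta}$ by (\ref{abounds}), and that
$n_{\sigma,\vartheta}\le R^\delta\langle k\rangle$ when
$\vartheta\le1+\delta-\sigma$. Under the additional hypothesis on $f_0''$,
$\zeta a_R$ is bounded in $H^2$, so that $\vartheta=1/2$ is allowed.

Put $\theta=\vartheta-1/4\le1/4$. We claim that, for $s\le\sigma$,
\begin{equation}\label{induction}
\sup_\tau\|\chi\nu_R\|_{s,\theta}^2+\sup_J\int_J\|\chi\nu_R\|_{s,\vartheta}^2\,d\tau\le C
\qquad\hbox{for every }\chi\in C_c^\infty(0,\infty).
\end{equation}
For $s\le-2$ this follows from (\ref{start}). It is thus enough to deduce it for
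$s$ from the case $s-1/2$. That case gives
$\|w\|_{s-1,\theta+1/4}+\|\tilde w\|_{s-1,\theta+1/4}\le C$, because
$d\le\langle k\rangle$. With $n=n_{s,\theta}$, Lemma \ref{comm} and (\ref{far})
then imply
\begin{equation}\label{Fbound}
\|F\|_{s,\theta-1/4}+\|[n,\varrho]D_Rw\|_{0,-1/4}\le C\big(1+\|\chi\mu_R\|_{\sigma,0}\big).
\end{equation}
For fixed $R$ the weight $d$ is bounded, and $\varrho D_R$ is bounded on every
Sobolev space. Hence (\ref{local}) is a linear ordinary differential equation
with source in $L^2_\tau(H^s)$ and $w(0)=0$. It follows that
$w\in H^1_\tau(H^s)$, which justifies the next computation.

The function $W=nw$ solves
\[
\varrho^{-1}\partial_\tau W+D_RW=\varrho^{-1}\big(n(\varrho F)-[n,\varrho]D_Rw\big).
\]
We take the scalar product with $W$ in $L^2(\RR)$. By (\ref{Fbound}), the right
hand side contributes at most $C(1+\|\chi\mu_R\|_{\sigma,0})\|W\|_{0,1/4}$. By
(\ref{pos}), $\re\phi_R\ge cd^{1/2}$ for $|k|\ge1$, while $|\widehat W|\le C$ for
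$|k|\le1$ by (\ref{start}). Thus
$\re\langle D_RW,W\rangle\ge c\|W\|_{0,1/4}^2-C$, and
$y(\tau)=\int\varrho^{-1}|W|^2dX$ satisfies
\[
y'+c\|W\|_{0,1/4}^2\le C\big(1+\|\chi\mu_R\|_{\sigma,0}^2\big),\qquad
y\le C\|W\|_{0,1/4}^2,\qquad y(0)=0 .
\]
Consequently
$y(\tau)\le C\int_0^\tau e^{-c(\tau-\tau')}(1+\|\chi\mu_R\|_{\sigma,0}^2)\,d\tau'\le C$,
by (\ref{start}). Integrating the differential inequality over $J$ completes
the proof of (\ref{induction}).

Finally we take $s=\sigma$. Since
$n_{\sigma,\theta}\ge\langle k\rangle^{\min(\sigma,3/4)}$ and $\sigma>1/2$, the
first term of (\ref{induction}) controls the $L^\infty$ norm. \qed

\section{Coercivity of $\LL$ in a weighted space.}

Let $\HH=L^2((0,\infty);x^{3+2\varepsilon}dx)$, with complex scalars. Since
$\alpha<1$ and $\varepsilon<2\beta$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{moments}
\int_0^\infty\min(x,1)^\alpha|u|\,dx+\int_1^\infty x|h|\,dx\le C\|h\|_\HH .
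\end{equation}
In view of (\ref{aholder}), $\LL$ extends to a continuous map from $\HH$ to
$L^2_{loc}(0,\infty)$, namely
\begin{equation}\label{defG}
\LL h=-mx^\alpha h+Gh,\quad Gh(x)=\int_0^\infty\big(a(x-y)-a(x)\big)u(y)\,dy,\quad
\|Gh\|_{L^\infty}\le C\|h\|_\HH .
\end{equation}
We introduce the notation
\[
q=\frac54+\varepsilon-\frac\beta2\in\Big(1,\frac54\Big),\qquad \psi=x^qu,\qquad
I_j(\psi)=\int_0^\infty x^{-1/2-j}|\psi|^2dx .
\]
As $2q+\alpha=3+2\varepsilon$, we have $\|h\|_\HH^2=I_\beta(\psi)$. Let $L^2_c$ be
the set of $L^2$ functions with compact support in $(0,\infty)$. For
$h_1,h_2\in L^2_c$,
\begin{equation}\label{form}
Q(h_1,h_2):=-\int_0^\infty\LL h_1\,\overline{h_2}\,x^{3+2\varepsilon}dx
=\langle D\psi_1,\psi_2\rangle+\langle K_a\psi_1,\psi_2\rangle .
\end{equation}
The brackets denote the product of $L^2(dx)$, and $K_b$ is the integral operator
on $(0,\infty)$ with kernel
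\[
K_b(x,y)=b(x-y)-(x/y)^q\big(b(x-y)-b(x)\big).
\]
We shall also need the quantities
\[
E(\psi;\Omega)=\frac12\iint_\Omega\frac{|\psi(x)-\psi(y)|^2}{(x-y)^{3/2}}\,dx\,dy
\]
for the subsets $\Omega_L=\{x-y>L\}$ and $\Gamma_\kappa=\{x>0,\ x-y>\kappa x\}$
of $\RR^2$.

\begin{lem}\label{schur}
Let $j\in\{0,\varepsilon\}$ and $|b|+x|b'|\le x^{-3/2-j}$ on $(0,\infty)$. Then
\[
|\langle K_b\psi_1,\psi_2\rangle|\le CI_j(\psi_1)^{1/2}I_j(\psi_2)^{1/2}.
\]
\end{lem}
\proofof{Lemma \ref{schur}} We have $|K_b(x,zx)|\le Cx^{-3/2-j}\Lambda(z)$, where
\[
\Lambda(z)=z^{1-q}(1-z)^{-1/2-j}\quad(0<z<1),\qquad \Lambda(z)=z^{-q}\quad(z>1).
\]
For $z<1/2$ this uses the bound on $b'$. For $z\ge1/2$ it follows from
$K_b(x,zx)=(1-z^{-q})b(x-zx)+z^{-q}b(x)$. We substitute $y=zx$ and apply the
Cauchy--Schwarz inequality in $x$. This proves the lemma with the constant
$C\int_0^\infty\Lambda(z)z^{-1/4+j/2}dz$, which is finite. \qed

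The next lemma is the central point of the argument.

\begin{lem}\label{hom}
There are $c,C>0$ such that, for $0<\kappa<1/2$ and $\psi\in L^2_c$,
\[
Z:=E(\psi;\Gamma_\kappa)+\re\langle K_{a_0}\psi,\psi\rangle\ge(c-C\sqrt\kappa)\,I_0(\psi).
\]
\end{lem}
\proofof{Lemma \ref{hom}} Normalize $I_0(\psi)=1$, so that
$\varphi=x^{1/4}\psi$ is a unit vector of $L^2(dx/x)$. By Plancherel's theorem in
the variable $\log x$, there is a probability measure $\Pi$ such that
\[
\rho(z):=\re\int_0^\infty\varphi(zx)\overline{\varphi(x)}\,\frac{dx}x
=\int_\RR\cos(k\log z)\,d\Pi(k).
\]
Put $\omega(z)=(1-z)^{-3/2}$ and $r=q-3/4\in(1/4,1/2)$. The substitution $y=zx$
gives
\begin{align*}
E(\psi;\Gamma_\kappa)&=1+\int_0^{1-\kappa}\omega\,\Big(\frac{1+z^{-1/2}}2-z^{-1/4}\rho\Big)dz,\\
\re\langle K_{a_0}\psi,\psi\rangle&=\int_0^1\big(\omega z^{-1/4}-(\omega-1)z^{-1-r}\big)\rho\,dz
+\int_1^\infty z^{-1-r}\rho\,dz ,
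\end{align*}
where the term $1$ comes from $y<0$. In the second line, the interval
$(1-\kappa,1)$ contributes $O(\sqrt\kappa)$. Since $\omega\ge1+\frac32z$,
$\rho\le1$ and $r<1/2$, we have on $(0,1)$
\[
(\omega-1)z^{-1-r}\rho\le\big(\omega-1-\tfrac32z\big)z^{-3/2}+\tfrac32z^{-r}\rho .
\]
Therefore
\[
Z\ge1+\int_0^{1}g\,dz-\frac32\int_0^1z^{-r}\rho\,dz+\int_1^\infty z^{-1-r}\rho\,dz-C\sqrt\kappa ,
\]
where $g=\frac12\omega(1+z^{-1/2})-(\omega-1-\frac32z)z^{-3/2}$, which is
$O((1-z)^{-1/2})$ near $z=1$. A primitive of $g$ is
\[
\frac{1+\sqrt z}{\sqrt{1-z}}+\frac{2-4z}{\sqrt{z(1-z)}}-\frac2{\sqrt z}+3\sqrt z .
\]
It tends to $1$ at both endpoints, so $\int_0^1g=0$. Inserting the formula for
$\rho$, we arrive at
\[
Z\ge\int_\RR M(k)\,d\Pi(k)-C\sqrt\kappa,\qquad
M(k)=1+\frac r{r^2+k^2}-\frac32\,\frac{1-r}{(1-r)^2+k^2}.
\]
Let $v=\frac12-r\in(0,\frac14)$. As $\frac14<r<\frac12$, we have
$2r^2+\frac r2-\frac12\ge-v$ and $r(1-r)(2+r)\ge\frac38$. Hence
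\begin{align*}
(r^2+k^2)\big((1-r)^2+k^2\big)M(k)
&=k^4+\big(2r^2+\tfrac r2-\tfrac12\big)k^2+r(1-r)(2+r)\,v\\
&\ge k^4-vk^2+\tfrac38v\ \ge\ \tfrac38v-\tfrac14v^2>0 .
\end{align*}
Since $M(k)\to1$ as $|k|\to\infty$, it follows that $\inf M>0$. \qed

Define $\|h\|_\VV^2=E(\psi;\Omega_1)+I_0(\psi)+I_\beta(\psi)$. By Fatou's lemma,
the functions for which this is finite form a Hilbert space. Let $\VV$ be the
closure of $L^2_c$ in that space. It is densely and continuously embedded in
$\HH$.

\begin{prop}\label{garding}
For $h,h_1,h_2\in L^2_c$,
\[
|Q(h_1,h_2)|\le C\|h_1\|_\VV\|h_2\|_\VV,\qquad
\re Q(h,h)\ge c\|h\|_\VV^2-C\|h\|_\HH^2 .
\]
\end{prop}
\proofof{Proposition \ref{garding}} By Plancherel's theorem,
$E(\psi;\Omega_L)=\frac1{2\pi}\int e_L|\widehat\psi|^2d\xi$. By (\ref{pos}),
(\ref{eL}) and Lemma \ref{symbol}, the functions $|\phi|$, $\re\phi$ and $e_1$ are
comparable. Thus (\ref{form}) and Lemma \ref{schur} give the first inequality,
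and also
\begin{equation}\label{crude}
\re Q(h,h)\ge cE(\psi;\Omega_1)-CI_0(\psi).
\end{equation}

Given $\kappa\in(0,1/2)$, there is $L$ such that $\re\phi\ge(1-\kappa)e_L$. Indeed,
for small $|\xi|$ this holds for every $L$, by Lemma \ref{symbol}. For the
remaining $\xi$ it holds when $L$ is large, by (\ref{pos}) and
$e_L\le4L^{-1/2}$.

Next, $|\psi(x)-\psi(y)|^2\le2|\psi(x)|^2+2|\psi(y)|^2$ gives
$E(\psi;\Gamma_\kappa)\le4\kappa^{-1/2}I_0(\psi)$. On
$\Gamma_\kappa\setminus\Omega_L$ we have $y<x<L/\kappa$. Applying the same bound to
$\psi\mathbf 1_{(0,L/\kappa)}$, we find
$E(\psi;\Gamma_\kappa\setminus\Omega_L)\le C_\kappa I_\beta(\psi)$. Hence
\[
\re\langle D\psi,\psi\rangle\ge(1-\kappa)E(\psi;\Omega_L)
\ge E(\psi;\Gamma_\kappa)-4\sqrt\kappa\,I_0(\psi)-C_\kappa I_\beta(\psi).
\]
By (\ref{abounds}), Lemma \ref{schur} and $0<\varepsilon<\beta$,
\[
|\langle K_{a-a_0}\psi,\psi\rangle|\le CI_\varepsilon(\psi)
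\le\kappa I_0(\psi)+C_\kappa I_\beta(\psi).
\]
If $\kappa$ is fixed small enough, Lemma \ref{hom} now yields
$\re Q(h,h)\ge cI_0(\psi)-CI_\beta(\psi)$. It remains to add a small multiple of
(\ref{crude}). \qed

We use the following classical fact \cite[Theorems VI.2.1 and IX.1.24]{K}. Let a
Hilbert space $\VV$ be densely and continuously embedded in $\HH$, and let $Q$ be
a sesquilinear form on $\VV$ satisfying the two inequalities of Proposition
\ref{garding}. Let $\DD$ be the set of $h\in\VV$ such that
$Q(h,\cdot)=-(\mathcal Ah,\cdot)_\HH$ for some $\mathcal Ah\in\HH$, with the graph
norm. Then $\mathcal A$ generates a strongly continuous analytic semigroup $S(t)$
on $\HH$. In particular,
\begin{equation}\label{analytic}
\|S(t)g\|_\DD\le C\min\big(t^{-1}\|g\|_\HH,\ \|g\|_\DD\big),\qquad0<t\le T,
\end{equation}
with $C$ depending only on $T$ and on the constants in the hypotheses.

We apply this to the continuous extension of our form to $\VV$. By (\ref{defG}),
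the integral in (\ref{form}) still represents $Q(h_1,h_2)$ when $h_1\in\VV$ and
$h_2\in L^2_c$. Therefore
\[
\DD=\{h\in\VV:\ \LL h\in\HH\},\qquad\mathcal A=\LL .
\]

\begin{lem}\label{piece}
Let $R>0$, $\supp h\subset[R/2,2R]$ and $\|h(R\,\cdot)\|_{H^\sigma(\RR)}\le1$. Then
\[
\|h\|_\HH\le CR^{2+\varepsilon},\qquad
\|h\|_\DD\le CR^{2+\varepsilon}(1+R^\beta),\qquad
\|h\|_\VV\le CR^{2+\varepsilon}(1+R^{\beta/2}).
\]
\end{lem}
\proofof{Lemma \ref{piece}} The first bound is clear. Since $\sigma>1/2$, we have
$\|Du\|_{L^2}\le C\||\xi|^{1/2}\widehat u\|_{L^2}\le CR^\alpha$. By (\ref{defL}),
(\ref{defG}) and (\ref{abounds}),
\[
|\LL h|\le|Du|+CR^{1+\alpha}x^{-3/2}\quad(x\le4R),\qquad
|\LL h|\le CR^{2+\alpha}x^{-5/2}\quad(x>4R).
\]
Integration gives $\|\LL h\|_\HH\le CR^{2+\varepsilon+\beta}$. Finally,
$\|h\|_\VV^2\le C\|h\|_\DD\|h\|_\HH$ by Proposition \ref{garding}. \qed

\section{Proof of Theorem \ref{main}.}

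Fix $\chi_1\in C_c^\infty(1/2,2)$ with $\sum_{R\in2^{\mathbb Z}}\chi_1(x/R)=1$ for
$x>0$, and write $g^R=\chi_1(x/R)g$. Sums over $R$ are dyadic.

\step{Uniqueness.} Let $h\in\mathcal E_{T;\sigma}$ be a solution with $\mu=0$. By
Lemma \ref{piece} and (\ref{windows}),
\[
\sum_R\|h^R\|_{L^2(0,T;\VV)}\le C\,|||h|||\,
\Big(\sum_{R<1}R^{1/2+\varepsilon}+\sum_{R\ge1}R^{\varepsilon-\beta/2}\Big)<\infty .
\]
Thus $H(t)=\int_0^th\,ds$ belongs to $\VV$. The equation says that
$\LL H(t)=h(t)\in\HH$, so that $H(t)\in\DD$ and
$\frac d{dt}\|H\|_\HH^2=-2\re Q(H,H)\le C\|H\|_\HH^2$. Hence $H=0$ and $h=0$.

\step{Existence in $\DD$.} In the same way, $\sum\mu^R$ converges to $\mu$ in
$L^2(0,T;\HH)$, because $\varepsilon<\delta$. We define
\[
h(t)=\int_0^tS(t-s)\mu(s)\,ds .
\]
Then $h\in C([0,T];\HH)$ and $h(t)=\LL\int_0^th\,ds+\int_0^t\mu\,ds$, so $h$ solves
(\ref{cauchy}). By (\ref{analytic}) and Lemma \ref{piece},
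\[
\|h(t)\|_\DD\le C\sum_RR^{2+\varepsilon}\int_0^t\min\Big(\frac1{t-s},\,1+R^\beta\Big)|\mu(s)|_R\,ds .
\]
For $R<1$ the integral is at most $CR^{-3/2}$. For $R\ge1$ and $l=0,1,\dots$, the
interval $l\le R^\beta(t-s)\le l+1$ contributes at most $CR^{-2-\delta}/(l+1)$.
Therefore
\begin{equation}\label{graph}
\|h(t)\|_\HH+\|\LL h(t)\|_\HH\le C\sum_{R<1}R^{1/2+\varepsilon}
+C\sum_{R\ge1}R^{\varepsilon-\delta}\log(2+TR^\beta)\le C .
\end{equation}

\step{Estimates for $x\le2$.} By (\ref{defG}),
\begin{equation}\label{ode}
h(t,x)=\int_0^te^{-m(t-s)x^\alpha}(Gh+\mu)(s,x)\,ds ,
\end{equation}
and $Gh$ is bounded. As $H^\sigma\subset L^\infty$, this gives
$|h(t,x)|\le Cx^{-3/2}$ for $x\le2$. Since $\alpha>1/2$, we deduce from this and
(\ref{moments}) that $\|u(t)\|_{L^1}\le C$. By (\ref{aholder}), $Gh=a*u-a\int u$ is
then bounded in $H^1(\RR)$, and so $|Gh|_R\le C$ for $R\le1$. Returning to
(\ref{ode}), we obtain $|h(t)|_R\le CR^{-3/2}$ for $R\le1$.

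\step{Estimates for $x\ge1$.} We have $\|\LL h\|_{L^1}\le C\|u\|_{L^1}\le C$. Also
$\int_1^\infty x|\LL h|\,dx\le C$, by (\ref{moments}) and (\ref{graph}). We take the
Fourier transform of the second identity in (\ref{defnu}) and subtract its value
at $\xi=0$, where $\phi$ vanishes. This gives (\ref{factor}), and hence
\[
|\phi(\xi)\,\widehat\nu(t,\xi)|=\Big|\int_0^\infty(1-e^{-i\xi x})\LL h(t)\,dx\Big|\le C|\xi| .
\]
By (\ref{pos}), $|\widehat\nu|\le C|\xi|^{1/2}$ for $|\xi|\le1$. As
$|\widehat\nu|\le2\|u\|_{L^1}$, condition (\ref{weak}) holds, and Proposition
\ref{interior} applies. Now
\begin{equation}\label{back}
R^{2+\beta}h(R^{-\beta}\tau,RX)=X^{-\alpha}\nu_R(\tau,X),\qquad X>0 .
\end{equation}
We choose $\chi=X^{-\alpha}$ on $[1/2,2]$. Since $\vartheta>0$, the proposition gives,
for $x\ge1$, $R\ge1$ and $0\le t_0\le T$,
\[
|h(t,x)|\le Cx^{-2-\beta},\qquad
R^\beta\int_{t_0}^{\min(t_0+R^{-\beta},T)}|h(t)|_R^2\,dt\le CR^{-2(2+\beta)} .
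\]
Together with the estimates for $x\le2$, this proves that $|||h|||\le C$. \qed

\section{Proof of Theorem \ref{second}.}

By (\ref{back}), part (i) is Proposition \ref{interior} with
$\chi=X^{-\alpha}\eta$.

For part (ii), take a smooth $f_0\ge0$, vanishing near the origin, such that
\[
a(x)=x^{-3/2}+x^{-5/2-\delta}\sin x,\qquad x\ge2 .
\]
Then $h_0$, $h_0'$ and $h_0''$ are $O(x^{-3-\beta-\delta})$, so (\ref{hyp}) and
(\ref{pos}) hold. Let $\mu\in C_c^\infty(0,\infty)$ be nonnegative and not zero. As
$t\to0$ we have $h(t)/t\to\mu$ in $\HH$. By (\ref{moments}), $\widehat\nu(t,1)$ is
continuous in $t$, and
\[
t^{-1}\re\widehat\nu(t,1)\longrightarrow\int_0^\infty(\cos x-1)\,x^\alpha\mu\,dx<0 .
\]
We can therefore choose $\omega\in C_c^\infty(0,T)$ such that
$\widehat{\nu^\omega}(1)\neq0$, where $g^\omega=\int_0^T\omega(t)g\,dt$.

Suppose that $[h]_\vartheta<\infty$. We use (\ref{local}) with $\chi\ge0$ not zero
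and $\supp\tilde\chi\subset(3/4,5/4)$. Adding over time intervals, we have
$\int_0^T(\|w\|_{\sigma,\vartheta}+\|\tilde w\|_{\sigma,\vartheta})\,dt\le C$. For large
$R$, $\chi\mu_R=0$. Integrating (\ref{local}) against $\omega(t)\,dt$, and moving the
time derivative onto $\omega$, we obtain
$\|P^\omega\|_{\sigma,\vartheta-1/2}\le C$. Since $P^\omega=\tilde\chi P^\omega$, the
Cauchy--Schwarz inequality and (\ref{peetre}) give
\begin{equation}\label{upper}
|\widehat{P^\omega}(R)|\le CR^{1/2-\sigma-\vartheta}.
\end{equation}

We now compute the same coefficient from the definition of $P$. The values of
$Z=X-Y$ that occur there stay away from $0$, and for large $R$
\[
a_R(Z)=\big(Z^{-3/2}+R^{-1-\delta}Z^{-5/2-\delta}\sin RZ\big)\mathbf 1_{Z>0}.
\]
Integrating by parts in the terms that oscillate in $X$, we find, uniformly for
$Y\ge0$,
\[
(1-\tilde\chi(Y))\int\chi(X)a_R(X-Y)e^{-iRX}dX
=\frac{R^{-1-\delta}}{2i}\,\Theta(Y)e^{-iRY}+O(R^{-3}).
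\]
Here $\Theta(Y)=(1-\tilde\chi(Y))\int_Y^\infty\chi(X)(X-Y)^{-5/2-\delta}dX$ is bounded
and continuous, and $\Theta(0)>0$. We integrate against $\nu_R^\omega$, whose total
variation is $O(R^{1/2})$. Since $\delta<1/2$, dominated convergence gives
\[
2i\,R^{1/2+\delta}\,\widehat{P^\omega}(R)=\int\Theta(y/R)e^{-iy}\,d\nu^\omega(y)+o(1)
\longrightarrow\Theta(0)\,\widehat{\nu^\omega}(1)\neq0 .
\]
Comparison with (\ref{upper}) shows that $\vartheta\le1+\delta-\sigma$. \qed

\begin{rem}\label{dt}
In \cite{EV2} the time integral defining the seminorm is printed with $dt$
rather than $d\tau$. Taken literally, this inserts a factor $R^{-\beta/2}$ in
$[h]_{1/2}$. Part (i) then holds a fortiori. In part (ii), the right hand side of
(\ref{upper}) is multiplied by $R^{\beta/2}$, and the same example excludes
$\vartheta=1/2$ whenever $\sigma>1/2+\delta+\beta/2$.
\end{rem}

\end{document}
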